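\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\I{{\mathcal I}}
\def\Hom{{\rm Hom\,}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preex}{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[Residue currents without resolution]
{Residue currents of morphisms without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32A27, 32C30, 32B25}

\begin{document}

\begin{abstract}
To a generically surjective morphism $f\colon E\to Q$ of Hermitian holomorphic
bundles Andersson associated a residue current $R^f$. He proved that
$R^f\phi=0$ is sufficient for local solvability of $f\psi=\phi$, and necessary
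when the degeneracy set has the generic codimension. We give a short proof of
this, including the existence of the current, that does not use Hironaka's
theorem. Both the analytic continuation that defines $R^f$ and the vanishing of
its components of low degree follow from Taylor's formula and Stokes' theorem
along a simplicial retraction.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon E\to Q$ be a holomorphic morphism between Hermitian vector bundles
on a complex manifold $X$ of dimension $n$. Let $m$ and $r$ be the ranks of $E$
and $Q$, and suppose that the analytic set $Z$ where $f$ fails to be onto has
codimension $p\ge1$. In \cite{A2} Andersson prolonged $f$ to a complex
$$
\cdots\to E_3\to E_2\to E\to Q\to 0
$$
and obtained from it a current
$$
R^f=R^f_p+\cdots+R^f_\mu,\qquad \mu=\min(n,m-r+1),
$$
supported on $Z$, whose component $R^f_k$ is $\Hom(Q,E_k)$-valued and of bidegree
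$(0,k)$. It is the value at $\lambda=0$ of $\dbar|F|^{2\lambda}\w u$, where
$|F|^2=\det(ff^*)$ and $u$ is an explicit smooth form in $X\setminus Z$. His main
result is the following.

\begin{thm}\label{suff}
Let $\phi$ be a holomorphic section of $Q$ with $R^f\phi=0$. Then each point of
$X$ has a neighborhood in which $\phi=f\psi$ for a holomorphic section $\psi$
of $E$.
\end{thm}

He also showed that the condition is necessary in the generic case.

\begin{thm}\label{nec}
Suppose that $p=m-r+1$. Then $R^f(f\psi)=0$ for every holomorphic section $\psi$
of $E$.
\end{thm}

For $r=1$ and $p=m$ these statements amount to the duality theorem of
Dickenstein--Sessa, \cite{DS}, and Passare, \cite{P}.

\smallskip

The weight of the proofs lies in two analytic facts: the continuation to
$\lambda=0$ exists, and residues of degree less than $p$ vanish. In \cite{A2} both
are obtained, following \cite{PTY} and \cite{A1}, by resolving singularities and
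computing with monomials. Andersson and Wulcan extended the construction to all
generically exact complexes, \cite{AW1}, and turned the second fact into the
dimension principle for pseudomeromorphic currents, \cite{AW2}. Their calculus
gives the shortest earlier route to the theorems that we know of, but it too rests
on Hironaka's theorem. So does the classical case $m=r=1$, the principal value of
$1/f$, \cite{HL}; cf.\ the discussion in \cite{LM}. The elementary constructions
of Mazzilli, \cite{Maz}, and L\"ark\"ang--Mazzilli, \cite{LM}, avoid resolution.
However, they concern Cohen--Macaulay ideals and in general yield other currents.
The residues of Lundqvist, \cite{Lu}, also elementary, act only on test forms that
are $\dbar$-closed near $Z$.

\smallskip

In this paper we construct the current $R^f$ itself, for arbitrary smooth metrics,
and prove Theorems~\ref{suff} and~\ref{nec}, without resolution of singularities
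or pseudomeromorphic currents. Gauss elimination reduces everything to integrals
$$
\int_Y \big(t(z)\overline{t(z)}\big)^\lambda\, t(z)^{-k}\,\xi
$$
over a graph $Y$, where $t$ is a minor of $f$ and $\xi$ is a test form. We keep
$z$ fixed but replace $\bar z$ by $\bar w$, where $w$ slides from $z$ into the set
$\{t=0\}$, and we let $\xi$ follow by means of its Taylor polynomial. Stokes'
theorem converts the integral into one over the track of this motion, in which the
pole is absorbed by a high power of $\bar w-\bar z$. This gives the continuation.
At the end of the track $w$ lies over $Z$, and this gives the vanishing.

The motion comes from a triangulation. Apart from the Dolbeault lemma, we quote
only the triangulation theorem, in its $C^1$ form, and the \L ojasiewicz
inequality; see Theorem~\ref{tame}. These are general facts of real geometry, and
they are proved without desingularization.

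\smallskip

The algebraic identities in Section~\ref{alg}, and the deduction of the two
theorems from the two analytic facts, are those of \cite{A2} in a lighter
notation. Extending a test function by a Taylor polynomial and applying Stokes'
theorem is the usual way to treat boundary values of holomorphic functions,
\cite[Section~3.1]{H}. Triangulations were used by Malgrange, \cite{Mal}, to
control periods near a singular fiber, and $C^1$ triangulations were introduced
for the purpose of integration by Ohmoto and Shiota, \cite{OS}. What we believe to
be new is the proof of Proposition~\ref{pv}. The applications of the complex and
of $R^f$ in \cite{A2} are not revisited here.

\tableofcontents

\section{The complex and the associated form}\label{alg}

The complex in question is that of Buchsbaum and Rim, \cite{BR}. Its terms are
$E_0=Q$, $E_1=E$, and
$$
E_k=\Lambda^{r+k-1}E\otimes S^{k-2}Q^*\otimes\det Q^*,\qquad k\ge2,
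$$
so that $E_k=0$ for $k>m-r+1$. Take a local holomorphic frame $e_1,\ldots,e_r$ of
$Q$ with dual frame $y_1,\ldots,y_r$. We use it to trivialize $\det Q^*$, and we
regard symmetric tensors as polynomials in $y$. All computations take place in the
exterior algebra $\Lambda(T^*_{0,1}(X)\oplus E)$, with such polynomials as
coefficients.

Write $f=\sum f_j\otimes e_j$ and let $\delta_j$ be contraction with the section
$f_j$ of $E^*$. The $\delta_j$ are odd derivations that anticommute with each
other and with $\dbar$. Put $D=\sum\delta_j\,\partial/\partial y_j$. On
$(0,q)$-forms and currents with values in $E_k$ the differential of the complex is
$$
\delta=
\begin{cases}
\sum_j e_j\delta_j, & k=1,\\
(-1)^{(r+1)(q-1)}\,\delta_r\cdots\delta_1, & k=2,\\
D, & k\ge3.
\end{cases}
$$
Then $\delta^2=0$, since $D^2=0$ and any product of $r+1$ of the $\delta_j$
vanishes. The sign for $k=2$ ensures that $\delta\dbar=-\dbar\delta$; it has no
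influence on $u$ or $R^f$.

In $X\setminus Z$ let $\sigma=f^*(ff^*)^{-1}$ be the minimal right inverse of $f$,
and put $\sigma_j=\sigma e_j$ and
$$
G_\ell=\sigma_1\w\ldots\w\sigma_r\w\frac{1}{\ell!}
\Big(\sum_j y_j\dbar\sigma_j\Big)^\ell,\qquad \ell\ge0.
$$
For $\phi=\sum\phi_je_j$ let $\partial_\phi=\sum\phi_j\,\partial/\partial y_j$, and
define $u=u_1+u_2+\cdots$ by
$$
u_1\phi=\sigma\phi,\qquad u_k\phi=\partial_\phi G_{k-1},\quad k\ge2.
$$
Thus $u_k$ is a $\Hom(Q,E_k)$-valued $(0,k-1)$-form. Expanding the power one gets
the form in \cite[Section~3]{A2}, where $y^\alpha/\alpha!$ is denoted by
$\epsilon^*_\alpha$. A change of frame multiplies $\delta_r\cdots\delta_1$ and
$\sigma_1\w\ldots\w\sigma_r$ by reciprocal determinants, which the factor
$\det Q^*$ accounts for, so $\delta$ and $u$ are globally defined.

\begin{lma}\label{ident}
If $\phi$ is holomorphic, then in $X\setminus Z$ we have
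\begin{equation}\label{nabla}
(\delta-\dbar)(u\phi)=\phi.
\end{equation}
If $m>r$ and $\phi=f\psi$ with $\psi$ holomorphic, then also
\begin{equation}\label{top}
u_{m-r+1}\phi=-\dbar(\psi\w G_{m-r-1}).
\end{equation}
\end{lma}

\begin{proof}
The matrix $(\delta_i\sigma_j)$ is the identity, and hence
$\delta_i\dbar\sigma_j=0$. Therefore $\delta(u_1\phi)=\phi$, and since
$u_2\phi=\sigma_1\w\ldots\w\sigma_r\w\dbar(\sigma\phi)$ we get
$\delta(u_2\phi)=\dbar(u_1\phi)$. Leibniz' rule gives
$$
\dbar(\sigma_1\w\ldots\w\sigma_r)
=\sum_j\delta_j(\sigma_1\w\ldots\w\sigma_r)\w\dbar\sigma_j,
$$
and so $DG_\ell=\dbar G_{\ell-1}$ for $\ell\ge1$. Applying $\partial_\phi$, which
commutes with $D$ and $\dbar$, we obtain $\delta(u_{k+1}\phi)=\dbar(u_k\phi)$ for
$k\ge2$. This proves \eqref{nabla}. Finally $\psi\w G_{m-r}=0$, because
$\Lambda^{m+1}E=0$. If $\delta_j\psi=\phi_j$, it follows that
$$
0=D(\psi\w G_{m-r})=\partial_\phi G_{m-r}-\psi\w\dbar G_{m-r-1},
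$$
which is \eqref{top}.
\end{proof}

\section{Principal values by retraction}

We need the following facts from real geometry.

\begin{thm}\label{tame}
Let $A\subset\R^d$ be a compact subanalytic set.

\noindent (i) Let $A_1,\ldots,A_l\subset A$ be subanalytic in $\R^d$. There are a
finite simplicial complex $K$ in $\R^d$ and a subanalytic homeomorphism
$g\colon|K|\to A$ such that each $A_i$ is a union of images of open simplices, $g$
is a $C^1$ embedding on each open simplex, and $g$ extends to a $C^1$ mapping in a
neighborhood of $|K|$.

\noindent (ii) If $a$ and $b$ are continuous subanalytic functions on $A$ with the
same zeros, then $|a|^\nu\le C|b|$ for some $\nu,C>0$.
\end{thm}

Part (i) is \L ojasiewicz' triangulation theorem, \cite{Loj}, in the $C^1$ form
that originates in \cite{OS}. As stated, it is the main theorem of \cite{CP},
applied to the o-minimal structure of globally subanalytic sets, \cite{D}. Part
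(ii) is the \L ojasiewicz inequality; see, e.g., \cite[Section~4]{DM}.

\smallskip

Let $V$ be an analytic subset of an open set $\Omega\subset\C^N$, let $t$ be
holomorphic in $\Omega$, and assume that $Y=V\setminus\{t=0\}$ is a complex
manifold of dimension $n$. Let $Y_0=\overline Y\cap\{t=0\}$. For a fixed integer
$k\ge0$ and test forms $\xi$ in $\Omega$ of bidegree $(n,n)$ we put
$$
\I_\lambda(\xi)=\int_Y|t|^{2\lambda}\,t^{-k}\,\xi,\qquad \Re\lambda>k.
$$
The first part of the next proposition is a version of the theorem of Herrera and
Lieberman, \cite{HL}, and the second is a case of the dimension principle.

\begin{prop}\label{pv}
(i) For each compact subset of $\Omega$ there are $\epsilon>0$ and $M$ such that,
for $\xi$ supported in this set, $\I_\lambda(\xi)$ extends holomorphically to
$\Re\lambda>-\epsilon$, and $|\I_\lambda(\xi)|\le C\|\xi\|_{C^{M+1}}$ locally
uniformly in $\lambda$.

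\noindent (ii) Assume that $\pi(z)=(z_1,\ldots,z_n)$ maps $Y_0$ into an analytic
set $Z$ of dimension less than $q$. Let $\alpha$ be a test form of bidegree
$(n,n-1)$, each term of which contains at least $q$ of the differentials
$d\bar z_1,\ldots,d\bar z_n$. Then $\I_0(\dbar\alpha)=0$.
\end{prop}

\begin{proof}
By a partition of unity both statements are local. Away from $Y_0$, (i) is obvious
and (ii) is Stokes' theorem on $Y$. We therefore work near a point $z^0\in Y_0$.

\smallskip
\noindent{\it The retraction.}
Let $B\Subset\Omega$ be a ball centered at $z^0$ and let $A$ be the closure of
$Y\cap B$. Choose $g\colon|K|\to A$ as in Theorem~\ref{tame} so that the image of
each open simplex lies in $B$ or in $\partial B$, and so that $\Re t$ and $\Im t$
have constant signs ($+$, $-$, or $0$) on it. The zero set $L$ of $t\circ g$ is
then a subcomplex. After a barycentric subdivision, every simplex with all its
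vertices in $L$ belongs to $L$.

Let $a=a(x)$ be the sum of the barycentric coordinates of $x\in|K|$ at the
vertices outside $L$, so that $L=\{a=0\}$. We may assume that the test forms are
supported in a neighborhood of $z^0$ in $B$ on whose preimage $a<1/2$. For
$a\le1/2$ and $0\le s\le1$, define $x_s$ by multiplying the barycentric
coordinates at the vertices outside $L$ by $s$, and then dividing all coordinates
by $1-a+sa$. Thus $x_1=x$, $x_0\in L$, and $sa\le a(x_s)\le2sa$. Put
$$
z=g(x),\qquad w=g(x_s),\qquad P=t(z)\overline{t(w)}.
$$
For $x$ in a closed simplex, $(z,w)$ is a $C^1$ function of $(s,x)$ up to the
boundary. We have $|x-x_s|\le Ca$, and $|t\circ g|\ge ca^\nu$ by
Theorem~\ref{tame}~(ii). Hence
\begin{equation}\label{est}
|z-w|\le Ca,\qquad |t(z)|\ge ca^\nu,\qquad |t(w)|\ge c(sa)^\nu.
\end{equation}
If $sa>0$, then $z,w\in Y$, and $x$ and $x_s$ lie in the same open simplex. By the
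condition on the signs $\Re P>0$, so the principal branch of $P^\lambda$ is
defined.

Consider the $2n$-simplices $\Delta$ whose interiors are mapped into $Y\cap B$,
with the orientation induced from $Y$. Their images cover $Y\cap B$ up to a null
set. Let
$$
\Gamma=\sum_\Delta\,[0,1]\times\big(\Delta\cap\{a\le1/2\}\big).
$$
Forms in $(z,w)$ are integrated over $\Gamma$ by pulling them back to $(s,x)$,
the null set $sa=0$ being ignored.

Let $\Gamma_\tau$ be the part of $\Gamma$ where $s\ge\tau$ and $a\ge\tau$, for
small $\tau>0$. Let $\Theta$ be a smooth $2n$-form in
$\{\Re P>0\}\subset\Omega\times\Omega$ that vanishes when $z$ is outside the
support of the test form. Then
\begin{equation}\label{stokes}
\int_{\Gamma_\tau}d\Theta
=\int_{s=1}\Theta-\int_{s=\tau}\Theta+\int_{a=\tau}\Theta,
\end{equation}
where the integrals on the right are over faces of $\Gamma_\tau$, the last ones
with the boundary orientation. Indeed, $\Theta$ vanishes where $a=1/2$ or
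$z\in\partial B$. The remaining faces come from $(2n-1)$-simplices whose interiors
are mapped into $Y\cap B$, and they cancel in pairs since $Y\cap B$ is an oriented
manifold.

\smallskip
\noindent{\it The Taylor polynomial.}
For a test form $\xi=\sum\xi_{IJ}\,dz_I\w d\bar z_J$ of bidegree $(n,*)$ let
$$
T_M\xi=\sum_{I,J}\sum_{|\beta|\le M}
\frac{\partial^\beta\xi_{IJ}}{\partial\bar z^\beta}(z)\,
\frac{(\bar w-\bar z)^\beta}{\beta!}\,dz_I\w d\bar w_J,
\qquad S_M\xi=\dbar_zT_M\xi.
$$
The pullback of $T_M\xi$ to the diagonal $w=z$ is $\xi$. The sum in $S_M\xi$
telescopes, leaving only terms with a factor $(\bar w-\bar z)^\beta$, $|\beta|=M$.
Thus
\begin{equation}\label{rest}
|S_M\xi|\le C\|\xi\|_{C^{M+1}}|z-w|^M.
\end{equation}
The form $T_M\xi$ is antiholomorphic in $w$, and
$\dbar_wT_{M+1}\xi=T_M\dbar\xi$. On $Y\times Y$ any form with more than $n$ factors
$dz_j$, or more than $n$ factors $d\bar w_j$, is zero. For $\xi$ of bidegree
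$(n,n)$ and $\alpha$ of bidegree $(n,n-1)$ we therefore have, on $Y\times Y$,
\begin{equation}\label{dT}
dT_M\xi=S_M\xi,\qquad dT_{M+1}\alpha=S_{M+1}\alpha+T_M\dbar\alpha.
\end{equation}
We fix an integer $M\ge k\nu$. By \eqref{est} and \eqref{rest},
$t(z)^{-k}S_M\xi$ is then bounded on $\Gamma$ by $C\|\xi\|_{C^{M+1}}$.

\smallskip
\noindent{\it Proof of (i).}
Let $\Re\lambda>k$ and take $\Theta=P^\lambda t(z)^{-k}T_M\xi$. The differential of
$P^\lambda t(z)^{-k}$ involves only $dz$ and $d\bar w$, so
$d\Theta=P^\lambda t(z)^{-k}S_M\xi$ on $Y\times Y$. Moreover,
$|\Theta|\le C|t(z)|^{\Re\lambda-k}|t(w)|^{\Re\lambda}$, which tends to $0$
uniformly on the faces $s=\tau$ and $a=\tau$ as $\tau\to0$. Hence \eqref{stokes}
gives
\begin{equation}\label{main}
\I_\lambda(\xi)=\int_\Gamma P^\lambda\,t(z)^{-k}S_M\xi.
\end{equation}
By \eqref{est} we have $c^2(sa^2)^\nu\le|P|\le C$. On each $\Delta$ the function
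$a$ is affine and not identically zero, so $(sa^2)^{-\theta}$ is integrable for
$\theta<1/2$. The right hand side of \eqref{main} is therefore holomorphic for
$\Re\lambda>-1/(2\nu)$, and it satisfies the stated estimate.

\smallskip
\noindent{\it Proof of (ii).}
Now take $\Theta=t(z)^{-k}S_{M+1}\alpha$. Applying $d$ to the second equation in
\eqref{dT}, and using the first, we get $d\Theta=-t(z)^{-k}S_M\dbar\alpha$ on
$Y\times Y$. The form $\Theta$ is smooth wherever $t(z)\neq0$, it vanishes when
$w=z$, and it is $O(a)$ on $\Gamma$. By \eqref{main}, \eqref{stokes}, and bounded
convergence,
\begin{equation}\label{res}
\I_0(\dbar\alpha)=\int_{s=0}t(z)^{-k}S_{M+1}\alpha.
\end{equation}
When $s=0$ we have $w\in Y_0$, so $x\mapsto\pi(w)$ is a $C^1$ mapping into $Z$.
Such a mapping pulls back every $(0,q)$-form to zero. In fact, this is clear on
the preimage of $Z_{\rm reg}$, it holds on the interior of the preimage of
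$Z_{\rm sing}$ by induction on $\dim Z$, and the union of these two open sets is
dense. Since each term in $S_{M+1}\alpha$ contains $q$ of the differentials
$d\bar w_1,\ldots,d\bar w_n$, the integrand in \eqref{res} vanishes.
\end{proof}

\begin{ex}
If $V=\C$ and $t=z$, one can use the retraction $w=sz$. For
$\xi=\varphi\,dz\w d\bar z$, integration with respect to $s$ in \eqref{main} then
gives
$$
\I_\lambda(\xi)=\frac{(-1)^{M+1}}{(\lambda+1)\cdots(\lambda+M+1)}
\int|z|^{2\lambda}\,\frac{\bar z^{M+1}}{z^k}\,
\frac{\partial^{M+1}\varphi}{\partial\bar z^{M+1}}\,dz\w d\bar z.
$$
This is the familiar integration by parts for monomials. Formula \eqref{main}
performs it for an arbitrary $t$.
\end{ex}

\section{The residue current}

Let $F=\Lambda^rf$ be the determinant section of $f$, so that $|F|^2=\det(ff^*)$.
Since $|F|^2\sigma$ is smooth in $X$, the forms $|F|^{2\lambda}u$ and
$\dbar|F|^{2\lambda}\w u$, extended by zero, are $C^1$ in $X$ when $\Re\lambda$ is
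large. We say that such a family {\it continues to $\lambda=0$} if locally in $X$
it extends, as a current-valued holomorphic function, to some half-plane
$\Re\lambda>-\epsilon$. The following is \cite[Theorem~5.1]{A2}.

\begin{thm}\label{exist}
The families $|F|^{2\lambda}u$ and $\dbar|F|^{2\lambda}\w u$ continue to
$\lambda=0$. Let $U$ and $R^f$ be their values there. Then $U=u$ and $R^f=0$ in
$X\setminus Z$, the component $R^f_k$ vanishes unless $p\le k\le\mu$, and
\begin{equation}\label{UR}
(\delta-\dbar)(U\phi)=\phi-R^f\phi
\end{equation}
for every local holomorphic section $\phi$ of $Q$.
\end{thm}

The statement is local, so we may assume that $X$ is a ball in $\C^n$ and that
$f$ and $\sigma$ are matrices with respect to holomorphic frames.

\begin{lma}\label{cont}
Let $\gamma$ be a $(0,j-1)$-form in $X\setminus Z$ that is a polynomial in the
entries of $\sigma$ and $\dbar\sigma$, with coefficients that are smooth in $X$.
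Then $|F|^{2\lambda}\gamma$ and $\dbar|F|^{2\lambda}\w\gamma$ continue to
$\lambda=0$. If $j<p$, the value of the latter at $\lambda=0$ is zero.
\end{lma}

\begin{proof}
The $r\times r$ minors of $f$ define a mapping from $X\setminus Z$ to a projective
space. Pull back a partition of unity subordinate to the standard affine charts.
It suffices to treat $\chi\gamma$, where $\chi$ is the function belonging to one
minor $t\not\equiv0$. Say that $f=(f',f'')$, where $f'$ is a square matrix and
$t=\det f'$. Let $\Omega=X\times\C^{r\times(m-r)}$ and
$$
V=\{(z,\zeta)\in\Omega;\ f'(z)\zeta=f''(z)\}.
$$
Then $Y=V\setminus\{t=0\}$ is the graph of $(f')^{-1}f''$ over
$X\setminus\{t=0\}$.

On $V$ we have $f=f'h$, where $h=(I_r,\zeta)$. In particular $Y_0$ lies over $Z$.
We regard $h$ as a morphism $E\to Q$ and $f'$ as an endomorphism of $Q$. On $Y$,
$$
\sigma=h^*(hh^*)^{-1}(f')^{-1},\qquad |F|^2=|t|^2\rho,\qquad \rho=\det(hh^*).
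$$
Since $h$ is surjective at every point of $\Omega$, the function $\rho$ is smooth
and positive in $\Omega$, and by Cramer's rule $t\sigma$ is the restriction of a
smooth matrix in $\Omega$. Notice that $\dbar\sigma=\dbar(t\sigma)/t$. The affine
coordinates of our chart are the minors of $h$, and up to sign these include the
entries of $\zeta$. Hence $\chi$ is a smooth function of $\zeta$ with compact
support.

It follows that there is a $k$ such that, for each test form $\xi$ in $X$, we have
$\chi\gamma\w\xi=t^{-k}\alpha$ on $Y$, where $\alpha$ is a test form in $\Omega$,
namely a fixed smooth form times $\xi$. For $\xi$ of bidegree $(n,n-j+1)$ and
$(n,n-j)$, respectively, and $\Re\lambda$ large,
\begin{gather*}
\int_X|F|^{2\lambda}\chi\gamma\w\xi=\I_\lambda(\rho^\lambda\alpha),\\
\int_X\dbar|F|^{2\lambda}\w\chi\gamma\w\xi
=-\int_X|F|^{2\lambda}\,\dbar(\chi\gamma\w\xi)
=-\I_\lambda(\rho^\lambda\dbar\alpha).
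\end{gather*}
Since $\lambda\mapsto\rho^\lambda$ is entire with values in $C^\infty(\Omega)$,
Proposition~\ref{pv}~(i) provides the continuations. If $j<p$, then each term of
$\alpha$ in the second line contains at least $n-j>\dim Z$ of the differentials
$d\bar z_1,\ldots,d\bar z_n$. Thus $\I_0(\dbar\alpha)=0$ by
Proposition~\ref{pv}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Lemma~\ref{cont} applies to the entries of $u_k$. It shows that $U$ and $R^f$
exist and that $R^f_k=0$ for $k<p$. If $k>\mu$, then $k>n$ or $E_k=0$, so again
$R^f_k=0$. In $X\setminus Z$ both families are entire, with values $u$ and $0$ at
$\lambda=0$. Finally, by \eqref{nabla},
$$
(\delta-\dbar)\big(|F|^{2\lambda}u\phi\big)
=|F|^{2\lambda}\phi-\dbar|F|^{2\lambda}\w u\phi
$$
in $X$ when $\Re\lambda$ is large, and continuation to $\lambda=0$ gives
\eqref{UR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
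Let $v_k=U_k\phi$. If $R^f\phi=0$, then \eqref{UR} says that $fv_1=\phi$ and
$\dbar v_k=\delta v_{k+1}$ for $k\ge1$. Put $\psi_{n+2}=0$. For $k=n+1,\ldots,2$ in
turn, the Dolbeault lemma for currents gives, near a given point, an $E_k$-valued
$(0,k-2)$-current $\psi_k$ such that
$$
\dbar\psi_k=v_k+\delta\psi_{k+1}.
$$
This is possible because, by the preceding step,
$$
\dbar(v_k+\delta\psi_{k+1})=\delta(v_{k+1}-\dbar\psi_{k+1})=0.
$$
The same computation for $k=1$ shows that the $(0,0)$-current
$\psi=v_1+\delta\psi_2$ is $\dbar$-closed, and hence holomorphic. Clearly
$f\psi=fv_1=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $\phi=f\psi$. If $m=r$, then $u\phi=\psi$, so $U\phi=\psi$, and $R^f\phi=0$ by
\eqref{UR}. If $m>r$, then $R^f=R^f_p$ by Theorem~\ref{exist}, and \eqref{top}
gives
$$
R^f\phi=\dbar\big(\dbar|F|^{2\lambda}\w\psi\w G_{p-2}\big)\big|_{\lambda=0}.
$$
This is zero by Lemma~\ref{cont}, applied with $j=p-1$ to the entries of
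$\psi\w G_{p-2}$.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
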